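# A short local proof of the relative endoscopic fundamental lemma for (U(2d), U(d)×U(d))

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Leslie's endoscopic fundamental lemma for the Lie algebra of U(2d)/U(d)×U(d), in every rank and over every non-archimedean local field. The proof counts lattices and uses one Gauss sum. It assumes no other fundamental lemma, no transfer theorem and no global result.

## 1. Introduction

Let $F$ be a non-archimedean local field with ring of integers $O$, uniformizer $\varpi$ and residue field of order $q$. Let $E/F$ be the unramified quadratic extension. A hermitian space over $E$ is *split* if it contains a self-dual lattice.

Give $E^d$ its standard hermitian form, with unitary group $U_d$. The group $H=U_d\times U_d$ acts on $M_d(E)$ by left and right multiplication. Let $Q_X\in F[t]$ be the characteristic polynomial of $XX^*$. The matrix $X$ is *regular semisimple* if $Q_X$ is separable and $Q_X(0)\ne0$. Its stabilizer $H_X$ is then a torus, and we put
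$$\mathrm{RO}(X)=\int_{H_X\backslash H}\mathbf 1_{M_d(O_E)}(h_1^{-1}Xh_2)\,dh .$$
The measures give volume 1 to $U_d(O)\times U_d(O)$ and to the maximal compact subgroup of $H_X$. The stable orbital integral is
$$S(Q)=\sum_{Q_X=Q}\mathrm{RO}(X).$$
Sums over $X$ always run over $H$-orbits.

**Theorem 1.** *Let $Q',Q''\in F[t]$ be monic, and suppose that $Q=Q'Q''$ is separable of degree $d$ with $Q(0)\neq0$. Put $r=\operatorname{val}\operatorname{Res}(Q',Q'')$. When $Q_X=Q$, put $\varepsilon(X)=1$ if the hermitian space $\ker Q''(XX^*)$ is split, and $\varepsilon(X)=-1$ otherwise. Then*
$$(-q)^{-r}\sum_{Q_X=Q}\varepsilon(X)\,\mathrm{RO}(X)=S(Q')\,S(Q''). \tag{1}$$

### Comparison with Leslie's formulation

Theorem 1 is the relative fundamental lemma [L1, Theorem 1.4], with the definitions of [L1, §§2, 4] written out. Leslie uses $-XX^*$ in place of $XX^*$, which changes neither $r$ nor $\varepsilon$.

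An element $X$ matches an endoscopic pair $(X',X'')$ with polynomials $Q',Q''$ when $Q_X=Q'Q''$. As usual, only pairs with $Q'Q''$ separable are compared. The orbits in a stable orbit are distinguished by which of the spaces $\ker Q_i(XX^*)$ are split, where $Q_i$ runs over the irreducible factors of $Q$. The character $\kappa$ is the product of the corresponding signs over $Q_i\mid Q''$. Hence $\kappa(\operatorname{inv}(X,Y))=\varepsilon(X)\varepsilon(Y)$, and the transfer factor is $\Delta_{rel}=\varepsilon(X)(-q)^{-r}$. So the left side of (1) is $\Delta_{rel}\,\mathrm{RO}^\kappa$.

For the split datum $(\alpha_0,\beta_0)$, equation (1) is the required identity. Every pair has the match $X'\oplus X''$, so there is no vanishing condition to check.

For the other three data, $Q'(0)$ or $Q''(0)$ has odd valuation. Since $\det(YY^*)$ is a norm for any square matrix $Y$, one of the sums $S(Q')$, $S(Q'')$ is empty. Then (1) says that $\mathbf 1_{M_d(O_E)}$ matches $0$, as required.

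### Previous work

In [L1], Leslie proves the case $d=2$ by explicit computation. In [L2] he proves the theorem for all $d$ in characteristic zero. That proof uses Hironaka's theory of spherical functions on hermitian matrices, Jacquet–Rallis transfer and its compatibility with Fourier transform [Z], Xiao's germ expansion [X], the Weil representation, and a new global comparison of relative trace formulas.

Hameister and Leslie [HL] treat a related symmetric space in large positive characteristic, using Hitchin fibrations and perverse sheaves. They note that their method can be adapted to the present case.

### What is new

The new contribution is the proof, which is local and elementary. It also needs no restriction on the characteristic. There are three simplifications.

1. We state a $\mathbb Z/2$-graded identity of Jacquet–Rallis type in both even and odd dimension (Proposition 2). Allowing both parities makes an induction on the dimension possible. This replaces the Hecke algebra and the global argument.
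2. The Fourier analysis needed for the induction is done one lattice at a time (Lemma 5). This replaces the results of [Z].
3. We obtain (1) by integrating the graded identity against a quadratic character. This replaces germ expansions and regularized nilpotent orbital integrals.

Several ideas are borrowed. Splitting off a vector of unit length and then applying an $SL_2$ uncertainty principle is the method of Beuzart-Plessis [BP]. Deducing endoscopy from a Jacquet–Rallis identity and parabolic descent is due to Xiao [X]. Leslie applied that idea to this problem, and the even case of Proposition 2 is in substance a case of his Hecke algebra identity in [L2]. Similar lattice models appear in [Y] and [HL].

### Standard facts and notation

Besides basic properties of Haar measure and the Fourier transform, we use two facts.

* In an unramified extension of local fields, the norm is surjective on units.
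* Every lattice in a hermitian space over $E$ has an orthogonal basis $e_i$ with each $h(e_i,e_i)$ a power of $\varpi$ [J, §7]. Consequently a space is split exactly when its determinant has even valuation, and its unitary group is then transitive on self-dual lattices.

For lattices $M,\tilde M$ in the same space, we put
$$[M:\tilde M]=\operatorname{length}\bigl(M/(M\cap\tilde M)\bigr)-\operatorname{length}\bigl(\tilde M/(M\cap\tilde M)\bigr).$$
Lengths are taken over $O$ or $O_E$, as appropriate. We write $\operatorname{avg}$ for the average over a lattice with respect to additive Haar measure.

## 2. Two lattice counts

Let $P\in F[t]$ be monic of degree $N\ge0$, involving only the powers $t^N,t^{N-2},\dots$. The algebra
$$V=F[t]/(P)=V_0\oplus V_1$$
is graded by parity of degree. Subscripts are read modulo 2.

Let $\lambda:V\to F$ be a linear form that vanishes on $V_1$ and for which $(y,z)=\lambda(yz)$ is nondegenerate. Then $V_E=V\otimes_FE$ carries the hermitian form $\lambda(y\bar z)$.

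Call an $O$-lattice in $V$, or an $O_E$-lattice in $V_E$, *admissible* if it is graded and stable under $t$. Let $R$ be the $O$-span of $1,t,\dots,t^{N-1}$. For a graded lattice $M\subset V$ put
$$s(M)=(-1)^{[M_{N-1}:R_{N-1}]}.$$
Define
$$u(P,\lambda)=\#\{L\subset V_E\text{ admissible and self-dual}:1\in L\},$$
$$g(P,\lambda)=\sum_{\substack{M\subset V\text{ admissible}\\ 1\in M,\ \lambda(M)\subset O}}s(M).$$

Every lattice counted lies between $R$ and its dual, both tensored with $O_E$ in the case of $u$. So both counts are finite. They are also locally constant in $(P,\lambda)$. Indeed, in the basis $1,\dots,t^{N-1}$ the dual of $R$ is locally constant, and each of the finitely many intermediate lattices is subject to open and closed conditions on $(P,\lambda)$.

**Proposition 2.** *We have $u(P,\lambda)=g(P,\lambda)$.*

The proof is by induction on $N$ and ends in §4. For $N=0$ both sides are 1.

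**Lemma 3.** *If Proposition 2 holds in degree $N-1$, then it holds in degree $N$ whenever $\lambda(1)\notin\varpi O$.*

*Proof.* If $\lambda(1)\notin O$, both counts are empty. So suppose that $\lambda(1)$ is a unit.

Let $V^\flat=\ker\lambda$ be the orthogonal complement of $1$, and let $v=t\cdot1\in V^\flat$. Let $t^\flat$ be multiplication by $t$ on $V^\flat$, followed by orthogonal projection to $V^\flat$. Thus
$$ty=t^\flat y+\lambda(1)^{-1}(y,v)\cdot1\qquad(y\in V^\flat). \tag{2}$$
The operator $t^\flat$ is self-adjoint and reverses parity. By (2), for $1\le i<N$,
$$(t^\flat)^{i-1}v=t^i+(\text{lower powers of the same parity}). \tag{3}$$

Give $V^\flat$ the opposite grading, so that $v$ is even. By (3), the map $f\mapsto f(t^\flat)v$ identifies $V^\flat$ with the space attached to a pair $(P^\flat,\lambda^\flat)$ of degree $N-1$, where $\lambda^\flat(y)=(y,v)$. Also by (3), the lattices $R$ and $O\oplus R^\flat$ have the same volume in each degree. Hence $s(O\oplus M^\flat)=s(M^\flat)$.

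The graded lattices $M$ with $1\in M$ and $\lambda(M)\subset O$ are exactly the lattices $O\oplus M^\flat$ with $M^\flat\subset V^\flat$ graded. By (2), such a lattice is $t$-stable if and only if
$$v\in M^\flat,\qquad t^\flat M^\flat\subset M^\flat,\qquad (M^\flat,v)\subset O .$$
Therefore $g(P,\lambda)=g(P^\flat,\lambda^\flat)$.

Likewise, the graded self-dual lattices containing $1$ are the lattices $O_E\oplus L^\flat$ with $L^\flat$ graded and self-dual. Stability under $t$ is given by the analogous three conditions, and now the first implies the third. Therefore $u(P,\lambda)=u(P^\flat,\lambda^\flat)$. ∎

## 3. Integrating over the form

If $P\notin O[t]$, there are no admissible lattices. By local constancy, it therefore suffices to prove Proposition 2 when $N\geq1$ and
$$P=Q(t^2)\ \text{ or }\ P=tQ(t^2),\qquad Q\in O[t]\text{ separable},\quad Q(0)\ne0 .$$
Fix such a $P$ and put $\delta=t^2$. Then $A=V_0=F[\delta]$ is an étale $F$-algebra, $\delta$ is invertible on $V_1=tA$, and $V_{N-1}$ is free of rank one over $A$.

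Put $B=A\otimes_FE$ and $T=\{b\in B:b\bar b=1\}$. Let $O_A$ and $O_B$ be the maximal orders. For $a\in A^\times$ write
$$\nu(a)=\operatorname{val}N_{A/F}(a),\qquad |a|=q^{-\nu(a)},\qquad\eta(a)=(-1)^{\nu(a)} .$$
Then $s(aM)=\eta(a)s(M)$.

**Forms.** Choose a linear form $\tau:A\to F$ such that $O_A$ is self-dual for $\tau(yz)$. For example, twist the trace by a generator of the inverse different. Extend $\tau$ by zero on $V_1$, and write $M_0^*$ for the $\tau$-dual of a lattice $M_0\subset A$.

The allowed forms $\lambda$ are exactly $\lambda_c(y)=\tau(cy)$ with $c\in A^\times$. Write $u(c)$ and $g(c)$ for the two counts, and $h_c$ for the hermitian form. Let $C$ be a set of representatives for the finite group $A^\times/\{b\bar b:b\in B^\times\}$.

**Lattices.** Let $\mathcal M$ be the set of admissible lattices in $V$. Let $\mathcal L_c$ be the set of admissible lattices in $V_E$ that are self-dual for $h_c$. Choose free abelian subgroups $\Gamma$ and $\Gamma_T$ with
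$$A^\times=\Gamma\times O_A^\times,\qquad T=\Gamma_T\times(T\cap O_B^\times).$$
They act freely on $\mathcal M$ and $\mathcal L_c$ respectively, because stabilizers of lattices are compact.

Both quotients are finite. To see this, choose $k$ with $\varpi^kO_A\subset O[\delta]$. Translate $M\in\mathcal M$ by $\Gamma$ so that $O_AM_0=O_A$. Then
$$\varpi^kO_A\subset M_0\subset O_A,\qquad tM_0\subset M_1\subset\delta^{-1}tM_0,$$
which leaves finitely many possibilities. In the same way, $V_E$ has finitely many admissible lattices modulo $B^\times$. If $L$ and $bL$ both lie in $\mathcal L_c$, then $b\bar bL=L$. Hence $b\bar b\in O_A^\times$, and so $b\in TO_B^\times=\Gamma_TO_B^\times$. Since the $O_B^\times$-orbit of a lattice is finite, $\mathcal L_c/\Gamma_T$ is finite.

**Measures.** Give the maximal compact subgroups of $A^\times$, $B^\times$ and $T$ volume 1. Then $dy=|y|\,d^\times y$ and $db=|b\bar b|\,d^\times b$ are additive Haar measures on $A$ and $B$. Put $\mu_A=\operatorname{vol}(O_A)$ and $\mu_B=\operatorname{vol}(O_B)$. These constants are multiplicative under products of algebras. Non-invertible elements have measure zero and are ignored in integrals.

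**Lemma 4.** *The functions $u$ and $g$ are integrable on $A$. For every bounded measurable function $f$ on $A$,*
$$\int_Ag(c)f(c)\,dc=\mu_A^2\sum_{M\in\mathcal M/\Gamma}s(M)\operatorname*{avg}_{y\in M_0,\ z\in M_0^*}\eta(y)f(yz), \tag{4}$$
$$\int_Au(c)f(c)\,dc=\mu_B\sum_{c\in C}\ \sum_{L\in\mathcal L_c/\Gamma_T}\ \operatorname*{avg}_{b\in L_0}f(cb\bar b). \tag{5}$$

*Proof.* The lattice $y^{-1}M$ is counted by $g(c)$ exactly when $y\in M_0$ and $c/y\in M_0^*$. Since $O_A^\times$ has volume 1 and permutes $\mathcal M$,
$$g(c)=\sum_{M\in\mathcal M/\Gamma}s(M)\int_{A^\times}\eta(y)\,\mathbf 1_{M_0}(y)\,\mathbf 1_{M_0^*}(c/y)\,d^\times y .$$
Integrate against $f$ and substitute $c=yz$. We have $dc\,d^\times y=dz\,dy$ and $\operatorname{vol}(M_0)\operatorname{vol}(M_0^*)=\mu_A^2$. This gives (4).

Multiplication by $b$ maps $\mathcal L_{cb\bar b}$ bijectively onto $\mathcal L_c$. Hence
$$u(cb\bar b)=\sum_{L\in\mathcal L_c}\mathbf 1_{L_0}(b)=\sum_{L\in\mathcal L_c/\Gamma_T}\int_T\mathbf 1_{L_0}(\theta b)\,d\theta .$$
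The norm identifies $B^\times/T$ with an open subgroup of $A^\times$. It preserves our measures, because it maps $O_B^\times$ onto $O_A^\times$. So the coset of $c$ contributes to the left side of (5) the amount
$$\int_{B^\times/T}u(cb\bar b)f(cb\bar b)\,|cb\bar b|\,d^\times b=\sum_{L\in\mathcal L_c/\Gamma_T}|c|\int_{L_0}f(cb\bar b)\,db .$$
The $h_c$-dual of $O_B$ is $c^{-1}O_B$, which has volume $|c|^{-2}\mu_B$. The self-dual lattice $L_0$ therefore has volume $|c|^{-1}\mu_B$. This gives (5).

The same computations with $f=1$ and all signs removed prove absolute convergence. ∎

## 4. Proof of Proposition 2

Let $\psi$ be an additive character of $F$ that is trivial on $O$ but not on $\varpi^{-1}O$. For $\phi\in L^1(A)$ put
$$\hat\phi(a)=\int_A\phi(c)\,\psi(\tau(ac))\,dc .$$

**Lemma 5.** *Both $D=\hat g$ and $D=\hat u$ satisfy*
$$D(a^{-1})=\eta(a)\,|a|\,D(a)\qquad(a\in A^\times). \tag{6}$$

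*Proof.* Take $f(c)=\psi(\tau(ac))$ in Lemma 4. We show that each term satisfies (6).

In (4), the average over $z$ is $\mathbf 1_{M_0}(ay)$. So the term of $M$ is a constant multiple of
$$\int_{M_0\cap a^{-1}M_0}\eta(y)\,dy .$$
This satisfies (6), by the substitution $y\mapsto ay$.

For (5) we need the Gauss sum
$$G_m:=\operatorname*{avg}_{w\in O_E}\psi(\varpi^{-m}w\bar w)=(-q)^{-\max(m,0)} .$$
This formula is clear for $m\le0$. For $m\ge1$ it follows by separating non-units from units:
$$G_m=q^{-2}G_{m-2}+(1-q^{-2})\operatorname*{avg}_{x\in O^\times}\psi(\varpi^{-m}x).$$
The last average is $-1/(q-1)$ for $m=1$ and is $0$ for $m\ge2$.

Now choose a basis $e_i$ of $L_0$ that is orthogonal for $h_{ac}$, with $h_{ac}(e_i,e_i)=\varpi^{-m_i}$. The $h_{ac}$-dual of $L_0$ is $a^{-1}L_0$, and it is also $\bigoplus_i\varpi^{m_i}O_Ee_i$. So the average in (5) is
$$\prod_iG_{m_i}=(-q)^{-\ell(a)},\qquad\text{where }\ \ell(a)=[L_0:L_0\cap a^{-1}L_0].$$
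Finally,
$$\ell(a^{-1})=[L_0:aL_0]+[aL_0:aL_0\cap L_0]=\nu(a)+\ell(a),$$
which gives (6). ∎

Assume Proposition 2 in degree $N-1$, and put $D=\hat u-\hat g$. This function is bounded and continuous, and it satisfies (6). Since $\lambda_c(1)=\tau(c)$, Lemma 3 shows that $u-g$ vanishes unless $\tau(c)\in\varpi O$. Hence
$$D(a+x)=D(a)\qquad(x\in\varpi^{-1}O). \tag{7}$$

For $y,z\in A^\times$ put $\Phi(y,z)=|y|^{-1}\,|D(z/y)|_{\mathbb C}$. By (6), $\Phi$ is symmetric. By (7), it is unchanged when a $\varpi^{-1}O$-multiple of one argument is added to the other, provided both remain invertible. So if $a$ and $a+\varpi$ are invertible, then
$$\Phi(1,a)=\Phi(1,\,a+\varpi)=\Phi(-a/\varpi,\,a+\varpi)=\Phi(-a/\varpi,\,\varpi)=\Phi(\varpi,\,-a/\varpi).$$
In other words,
$$|D(a)|_{\mathbb C}=q^{\dim A}\,|D(-a/\varpi^2)|_{\mathbb C}.$$
By continuity this holds for all $a\in A$. Taking suprema gives $\|D\|_\infty=q^{\dim A}\|D\|_\infty$, so $D=0$.

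The Fourier transform is injective on $L^1(A)$, so $u=g$ almost everywhere. By local constancy, $u=g$ on all of $A^\times$. ∎

## 5. Proof of Theorem 1

If $Q\notin O[t]$, then $Q'$ or $Q''$ is not integral either, and both sides of (1) vanish. So assume that $Q$, and hence $Q'$ and $Q''$, are integral.

Use §3 with $P=Q(t^2)$. The factorization of $Q$ gives $V=V'\times V''$ and $A=A'\times A''$. We mark components, and objects attached to the two factors, with primes. Choose $\tau=\tau'+\tau''$ and $\Gamma=\Gamma'\times\Gamma''$.

### Step 1. Orbital integrals as integrals of u

To $X$ with $Q_X=Q$ attach the graded hermitian space $E^d\perp E^d$ with the self-adjoint operator
$$\begin{pmatrix}0&X\\X^*&0\end{pmatrix}.$$
Two matrices lie in the same $H$-orbit exactly when these structures are isomorphic, and $H_X$ is the automorphism group.

A cyclic vector for $XX^*$ in the first summand identifies the structure with $(V_E,t,h)$ for some hermitian form $h$. Since $t$ is self-adjoint, $h(y,z)=h(y\bar z,1)$, and $h(\cdot,1)$ is $F$-valued on $V$. It vanishes on $V_1$, so $h=h_c$ for some $c\in A^\times$. Changing the cyclic vector multiplies $c$ by an arbitrary norm $b\bar b$.

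Thus $H_X=T$, and the orbits correspond to those $c\in C$ for which both graded pieces of $(V_E,h_c)$ are split. For all other $c$, the set $\mathcal L_c$ is empty.

The quotient $H/(U_d(O)\times U_d(O))$ is the set of pairs $(L_0,L_1)$ of self-dual lattices in $E^d$. The integrand of $\mathrm{RO}(X)$ imposes $XL_1\subset L_0$. By duality this is equivalent to $X^*L_0\subset L_1$, so it says that $L_0\oplus L_1$ is admissible. Since $\Gamma_T$ acts freely and has covolume 1 in $T$,
$$\mathrm{RO}(X)=\#(\mathcal L_c/\Gamma_T).$$

The space $\ker Q''(XX^*)$ is $(B'',h_{c''})$, and the Gram determinant of $O_{B''}$ has valuation $\nu(c'')$. Hence $\varepsilon(X)=\eta(c'')$. For the same reason, $\mathcal L''_{c''}$ is empty unless $\eta(c'')=1$. As $\eta$ is trivial on norms, (5) gives
$$\int_Au(c)\eta(c'')\,dc=\mu_B\sum_{Q_X=Q}\varepsilon(X)\mathrm{RO}(X),$$
$$\int_{A'}u'(c')\,dc'=\mu_{B'}S(Q'),\qquad\int_{A''}u''(c'')\eta(c'')\,dc''=\mu_{B''}S(Q'').$$

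We have $\mu_B=\mu_{B'}\mu_{B''}$. So by Proposition 2 it remains to prove
$$\int_Ag(c)\eta(c'')\,dc=(-q)^r\int_{A'}g'(c')\,dc'\int_{A''}g''(c'')\eta(c'')\,dc''. \tag{8}$$

### Step 2. Proof of (8)

For $M\in\mathcal M$, let $M'$ be its projection to $V'$ and let $M''=M\cap V''$. This defines a $\Gamma$-equivariant map $\mathcal M\to\mathcal M'\times\mathcal M''$. We apply (4) with $f(c)=\eta(c'')$ and sum along the fibres of this map.

*The average.* We have $\eta(y)f(yz)=\eta(y')\eta(z'')$. The projection of $M_0$ to $A'$ is $M_0'$, and the projection of $M_0^*$ to $A''$ is $(M_0'')^*$. So the average in (4) equals
$$\operatorname*{avg}_{y'\in M_0'}\eta(y')\cdot\operatorname*{avg}_{z''\in(M_0'')^*}\eta(z'').$$
These two factors are exactly the averages that (4) attaches to $M'$ and $M''$ in the two integrals on the right of (8).

*The sign.* The lattice $R$ projects onto $R'$, and $R\cap V''=Q'(\delta)R''$. The determinant of $Q'(\delta)$ on $V_1''$ is $\pm\operatorname{Res}(Q',Q'')$. Hence
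$$[M_1:R_1]=[M_1':R_1']+[M_1'':R_1'']+r,$$
and so $s(M)=(-1)^rs(M')s(M'')$.

*The fibres.* We claim that every fibre has $q^r$ elements. Fix $(M',M'')$. Let $\mathcal H^i$ be the space of $F$-linear maps $V'\to V''$ of degree $i\in\mathbb Z/2$. Let $K^i\subset\mathcal H^i$ be the lattice of maps sending $M'$ into $M''$.

The graded lattices with projection $M'$ and intersection $M''$ are
$$\{(m',\ \phi m'+m''):m'\in M',\ m''\in M''\},\qquad\phi\in\mathcal H^0/K^0 .$$
Such a lattice is $t$-stable exactly when $\partial\phi:=t\phi-\phi t$ lies in $K^1$. So the fibre is $\partial^{-1}(K^1)/K^0$.

Identify $A'$ with $V_1'$ and $A''$ with $V_1''$ by multiplication by $t$. Then $\mathcal H^0$ and $\mathcal H^1$ both become $\operatorname{Hom}_F(A',A'')^2$, and
$$\partial(\phi_0,\phi_1)=(\phi_0-\phi_1,\ \delta\phi_1-\phi_0\delta).$$
Its determinant is that of $\phi\mapsto\delta\phi-\phi\delta$, namely $\pm\operatorname{Res}(Q',Q'')$. Moreover,
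$$K^0=\operatorname{Hom}(M_0',M_0'')\oplus\operatorname{Hom}(M_1',M_1''),\qquad K^1=\operatorname{Hom}(M_0',M_1'')\oplus\operatorname{Hom}(M_1',M_0'').$$
For lattices $Y\subset A'$ and $Z\subset A''$, the volume of $\operatorname{Hom}(Y,Z)$ is a constant times $\operatorname{vol}(Y)^{-\dim A''}\operatorname{vol}(Z)^{\dim A'}$. So $K^0$ and $K^1$ have equal volume. The fibre therefore has $|\det\partial|_F^{-1}=q^r$ elements, as claimed.

Since $\Gamma$ acts freely on $\mathcal M'\times\mathcal M''$, the fibres of
$$\mathcal M/\Gamma\longrightarrow\mathcal M'/\Gamma'\times\mathcal M''/\Gamma''$$
also have $q^r$ elements. Together with $\mu_A=\mu_{A'}\mu_{A''}$, these three computations prove (8). This completes the proof of Theorem 1. ∎

## 6. The case d = 2 by hand

The case proved in [L1, Theorem 5.1] also has a direct proof, which uses only the description of the orbits in Step 1.

Let $Q'=t-\delta'$ and $Q''=t-\delta''$. Clearly $S(t-\delta')$ is 1 if $\operatorname{val}\delta'$ is even and nonnegative, and is 0 otherwise. If $\operatorname{val}(\delta'\delta'')$ is odd, both sides of (1) vanish. So assume it is even. There are then two orbits, one for each value of $\varepsilon$. The stabilizer is compact, so $\mathrm{RO}(X)$ is the number of pairs of self-dual lattices with $X^*L_0\subset L_1$.

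Write a split plane as an orthogonal sum of two lines. A self-dual lattice meets these lines in $O_Ee'$ and $O_Ee''$, where $h(e',e')=-h(e'',e'')=\varpi^k$ for some $k\ge0$. Call $k$ its *level*. The parity of $k$ is fixed by the lines. The self-dual lattices of level $k$ are
$$O_Ee'+O_Ee''+O_E\,\varpi^{-k}(e'+we''),\qquad w\in O_E/\varpi^k,\quad w\bar w=1 .$$
Their number is $n_0=1$, or $n_k=q^k+q^{k-1}$ for $k\ge1$. We use this description twice.

First fix $L_0$, and let $i$ be the largest integer with $XX^*L_0\subset\varpi^iL_0$. Then $X^*L_0$ has an orthogonal basis on which the form has valuations $i$ and $i'\geq i$. Relative to the lines of this basis, $L_1$ contains $X^*L_0$ exactly when its level is at most $i$. So the number of choices for $L_1$ is
$$\sum_{0\le k\le i,\ k\equiv i\ (2)}n_k=\sum_{0\le j\le i}q^j .$$

Next take the eigenlines of $XX^*$, and put $m=\min(\operatorname{val}\delta',\operatorname{val}\delta'')\le r$. Over the two orbits together, $L_0$ takes every level $k\ge0$, with $\varepsilon=(-1)^k$. From the displayed generators, $XX^*L_0\subset\varpi^jL_0$ exactly when $j\le m$ and $k\le r-j$. Therefore
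$$\sum_X\varepsilon(X)\mathrm{RO}(X)=\sum_{0\le j\le m}q^j\sum_{k=0}^{r-j}(-1)^kn_k=\sum_{0\le j\le m}q^j(-q)^{r-j}.$$
This is $(-q)^r$ if $m$ is even and nonnegative, and is 0 otherwise, as (1) asserts.
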